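\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\Fr}{F}
\DeclareMathOperator{\lcm}{lcm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Canonical trace ideal and type for numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $4$-generated numerical semigroup has type at most $4$ as soon as one of its minimal generators lies in the trace of the canonical ideal. This answers a question of Moscariello and Strazzanti on semigroups with a canonical reduction.

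The bound is sharp, and it has no analogue with more generators: for every $e\geq 5$ we construct $e$-generated semigroups with a canonical reduction and arbitrarily large type.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a numerical semigroup and $K$ a field. The ring $K[H]$ is Gorenstein exactly when the trace of its canonical module is the unit ideal, and it is called nearly Gorenstein when this trace contains the graded maximal ideal, see \cite{HHS1}. Herzog, Hibi and Stamate \cite{HHS2} study the trace through the set $\tr(H)\subseteq H$ of its exponents, and for $3$-generated semigroups they read it off the structure matrix.

It is natural to expect that a large trace forces a small Cohen--Macaulay type. With three generators the type never exceeds $2$ (\cite{He}), while with four it is unbounded (\cite{FGH}). Moscariello \cite{Mo1} proved that a $4$-generated almost symmetric semigroup has type at most $3$. Moscariello and Strazzanti \cite{MSt1} extended this to nearly Gorenstein semigroups, whose Betti numbers were recently described by Zhang \cite{Zh}. For five generators, bounds under the same hypotheses are given in \cite{Mo2} and \cite{MSt2}.

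In all these results every minimal generator of $H$ belongs to $\tr(H)$. Moscariello and Strazzanti \cite[Question 4.4]{MSt1} asked whether a $4$-generated semigroup has type at most $4$ if it merely has a canonical reduction. This condition places only the multiplicity in the trace. The question is listed as open in the 2026 version of the survey \cite[Section 5]{MSa}. Here we answer it, and we determine all embedding dimensions in which a bound of this kind exists.

The paper is organized as follows. In Section~\ref{sec:prelim} we remove from $H$ a generator lying in the trace, and we call $S$ the semigroup generated by the remaining ones. Lemma~\ref{lem:reduction} identifies all but one of the pseudo-Frobenius numbers of $H$ with some of the minimal non-divisors of a single element $w\in S$.

When $H$ is $4$-generated and $S$ is not symmetric, these non-divisors can be read off the structure matrix of $S$, much as the trace is in \cite{HHS2}. There may be six of them. In Section~\ref{sec:four} we show that at most three can come from pseudo-Frobenius numbers. The outcome is Theorem~\ref{thm:main}: if $\tr(H)$ contains any one of the four generators, then
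$$
\type(H)\leq 4.
$$

In Section~\ref{sec:more} we show that the type of the semigroups with a canonical reduction is unbounded in every embedding dimension $e\geq5$, see Theorem~\ref{thm:unbounded}.

The Appendix contains the facts about non-divisors in $3$-generated semigroups that are needed in Section~\ref{sec:four}.

\section{Minimal generators in the canonical trace ideal}
\label{sec:prelim}

A numerical semigroup $H$ is a submonoid of $\NN$ with finite complement. We refer to \cite{RG} for the basic theory. The least minimal generator of $H$ is its {\em multiplicity}, and the number of minimal generators is its {\em embedding dimension}. We say that $h'\in H$ {\em divides} $h$ in $H$ if $h-h'\in H$. For $0\neq n\in H$ we put $\Ap(H,n)=\{h\in H: h-n\notin H\}$.

We write $\Fr(H)$ for the largest integer outside $H$. The set $\PF(H)$ of {\em pseudo-Frobenius numbers} consists of the integers $f\notin H$ with $f+h\in H$ for all $0\ne h\in H$. Its cardinality is $\type(H)$, and $H$ is {\em symmetric} if its type is $1$. An integer $x$ lies outside $H$ if and only if $f-x\in H$ for some $f\in\PF(H)$. Thus the canonical ideal
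$$
\Omega_H=\{x\in\ZZ: -x\notin H\}
$$
is minimally generated by the numbers $-f$ with $f\in \PF(H)$. As in \cite{HHS2}, we set
$$
\Omega_H^{-1}=\{w\in\ZZ: w+\Omega_H\subseteq H\},\quad \tr(H)=\Omega_H+\Omega_H^{-1},\quad \res(H)=|H\setminus\tr(H)|.
$$
Note that $w\in\Omega_H^{-1}$ if and only if
\begin{equation}
\label{eq:cover}
x\in H\quad\text{or}\quad w-x\in H,\qquad\text{for every } x\in\ZZ.
\end{equation}

Let $n$ be the multiplicity of $H$. One says that $H$ has a {\em canonical reduction} if $n+\Fr(H)-f\in H$ for all $f\in\PF(H)$, see \cite{Ra}, \cite{MSt1}. This means that $n+\Fr(H)\in\Omega_H^{-1}$, and so it implies $n\in\tr(H)$.

\begin{Question}[{\cite[Question 4.4]{MSt1}}]
\label{que}
Let $H$ be a numerical semigroup of embedding dimension $4$ with a canonical reduction. Is $\type(H)\leq4$?
\end{Question}

For a numerical semigroup $S$ and $w\in S$, the {\em non-divisors} of $w$ form an ideal
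$$
N_w=\{h\in S: w-h\notin S\}
$$
of $S$. The next lemma relates Question~\ref{que} to the generators of such an ideal.

\begin{Lemma}
\label{lem:reduction}
Assume that $H$ is not symmetric and that a minimal generator $n$ of $H$ lies in $\tr(H)$. Let $S$ be generated by the other minimal generators. Then $S$ is a numerical semigroup, and there are $w\in S$ and $G\subset S$ with $|G|=\type(H)-1$ such that
\begin{enumerate}[\rm (a)]
\item $w$ satisfies \eqref{eq:cover}, and $w-n\notin H$;
\item $g-n\notin H$ and $w-g\in\PF(H)$ for all $g\in G$;
\item every $g\in G$ is a minimal generator of the ideal $N_w$ of $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $w\in\Omega_H^{-1}$ such that $n$ belongs to the ideal
$$
I=w+\Omega_H=\{x\in\ZZ: w-x\notin H\}\subseteq H.
$$
The minimal generators of $I$ are the numbers $w-f$ with $f\in\PF(H)$. There are at least two, so $0\notin I$, that is, $w\in H$. Since $n\in I$, we have $w-n\notin H$, and $n$ is a minimal generator of $I$. Let $G$ consist of the other minimal generators. Then (a) and (b) hold.

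We have $\Ap(H,n)\subseteq S$. Hence $G$ and all divisors of $w$ in $H$ lie in $S$. It follows that $N_w=I\cap S$, which gives (c). Finally, let $g\in G$ and $f=w-g$. Then $f+n\in\Ap(H,n)\subseteq S$, so $n=(f+n)+g-w$ lies in the group generated by $S$. Thus this group is $\ZZ$.
\end{proof}

\section{The case of $4$-generated numerical semigroups}
\label{sec:four}

The following is our main result.

\begin{Theorem}
\label{thm:main}
Let $H$ be a numerical semigroup of embedding dimension $4$. If $\tr(H)$ contains a minimal generator of $H$, then $\type(H)\leq4$.
\end{Theorem}

The proof requires some preparation. We may assume that $H$ is not symmetric. We write $H=\langle n_1,n_2,n_3,n\rangle$ with $n\in\tr(H)$, the generators being listed in any order. We fix $S=\langle n_1,n_2,n_3\rangle$, $w$ and $G$ as in Lemma~\ref{lem:reduction}. Our task is to show that $|G|\leq3$.

For $u\in\ZZ^3$ let $|u|=u_1n_1+u_2n_2+u_3n_3$. A {\em factorization} of $h\in S$ is a vector $u\in\NN^3$ with $|u|=h$. Vectors are compared componentwise, and $\one=(1,1,1)$.

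We call $w$ {\em linear} if there are $p\in\NN^3$ and $\lambda=(\alpha,-\beta,-\gamma)$ with
$$
\alpha,\beta,\gamma>0,\qquad |\lambda|=0,\qquad p_1<\alpha,\qquad p+\lambda\in\NN^3,
$$
such that the factorizations of $w$ are exactly the vectors $p+j\lambda$, $j\in\NN$, which lie in $\NN^3$.

\begin{Lemma}
\label{lem:linear}
Assume that $w$ is linear and $|G|\geq4$. Then $p_1+2\leq\alpha$, and each of $(p_2+1)n_2$ and $(p_3+1)n_3$ has only one factorization. Moreover, there are positive integers $u_i,v_i$ such that
$$
u_1n_1+u_2n_2=u_3n_3,\qquad v_1n_1+v_3n_3=v_2n_2,
$$
and $u_1,v_1\leq p_1+1$, $u_2\leq p_2+1$, $v_3\leq p_3+1$.
\end{Lemma}

\begin{proof}
Consider the vectors
\begin{align*}
y_1&=(0,p_2+1,0), & y_3&=(p_1+1,p_2+1-\beta,0),\\
y_2&=(0,0,p_3+1), & y_4&=(p_1+1,0,p_3+1-\gamma),
\end{align*}
and let $g_i=|y_i|$. No $y_i$ lies below a factorization of $w$, so $g_i\in N_w$. By subtracting copies of $\lambda$, any factorization is changed into one, say $u$, with $u_1<\alpha$. If $u$ lies above no $y_i$, then $u\leq p$ or $u\leq p+\lambda$. Hence the $g_i$ generate $N_w$. Therefore $G=\{g_1,\dots,g_4\}$, and these are four distinct minimal generators.

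If $p_1+1=\alpha$, then $g_3=g_1+\gamma n_3$ is not minimal. So $p_1+2\leq\alpha$. The argument above also shows that a factorization $u$ of $g_i$ with $u_1<\alpha$ equals $y_i$. Since $y_i+j\lambda\notin\NN^3$ for $j>0$, the vector $y_i$ is the only factorization of $g_i$.

Let $\Lambda=\{u\in\ZZ^3:|u|\in\NN n\}$. Since $w$ and the $g_i$ lie in $\Ap(H,n)$, every $u\in\Lambda$ has the following two properties.
\begin{enumerate}[\rm (1)]
\item If $u\leq p$ or $u\leq p+\lambda$, then $u\in\ZZ\lambda$.
\item If $u\leq y_i$ for some $i$, then $u=0$.
\end{enumerate}

The number $f=w-g_1=|(p_1,-1,p_3)|$ is in $\PF(H)$. So $f+n_1=jn+|h|$ with $j\in\NN$ and $h\in\NN^3$, and $h_1=0$ because $f\notin H$. We argue likewise with $f+n_3$. This gives two vectors in $\Lambda$,
$$
A=(p_1+1,-\eta,\zeta),\qquad B=(\xi,-\eta',p_3+1),
$$
with $\eta,\eta'\geq1$, $\zeta\leq p_3$ and $\xi\leq p_1$. By (2) we have $A\not\leq y_4$ and $B\not\leq y_2$. Hence $\zeta\geq p_3+2-\gamma\geq 2$ and $\xi\geq1$.

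One of $A-B$ and $B-A$ belongs to $\Lambda$. Its first entry is nonzero and of absolute value at most $p_1$, so it is not in $\ZZ\lambda$. Its third entry is less than $\gamma$, and $\gamma\leq p_3$. By (1), its second entry exceeds $p_2$. Thus $\max\{\eta,\eta'\}\geq p_2+2$. In other words, one of $A,B$ is of the form
$$
V=(v_1,-v_2,v_3),\qquad 1\leq v_1\leq p_1+1,\quad v_2\geq p_2+2,\quad 1\leq v_3\leq p_3+1.
$$
Exchanging the indices $2$ and $3$, we find in $\Lambda$ a vector
$$
U=(u_1,u_2,-u_3),\qquad 1\leq u_1\leq p_1+1,\quad 1\leq u_2\leq p_2+1,\quad u_3\geq p_3+2.
$$
Now $U+V\leq(2p_1+2,-1,-1)\leq p+\lambda$. By (1) we get $|U+V|=0$, hence $|U|=|V|=0$.
\end{proof}

Until the proof of the theorem we assume that $S$ is not symmetric. We recall the description of $S$ due to Herzog \cite{He}, in the notation of \cite[Section 2]{HHS2}. The defining ideal of $K[S]$ is generated by the maximal minors of the structure matrix
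$$
\begin{pmatrix}x_1^{a_1}&x_2^{a_2}&x_3^{a_3}\\ x_2^{b_2}&x_3^{b_3}&x_1^{b_1}\end{pmatrix},
$$
where all $a_i,b_i$ are positive. Put $a=(a_1,a_2,a_3)$, $b=(b_1,b_2,b_3)$ and $c=a+b$. Then $c_in_i$ is the least positive multiple of $n_i$ in the semigroup generated by the other two generators. The minors correspond to the vectors
$$
\rho_1=(c_1,-b_2,-a_3),\qquad\rho_2=(-a_1,c_2,-b_3),\qquad\rho_3=(-b_1,-a_2,c_3),
$$
which satisfy $|\rho_i|=0$.

Setting $x_1=0$ in the minors, one sees that each element of $\Ap(S,n_1)$ has a unique factorization, and that these factorizations are the vectors
\begin{equation}
\label{eq:apery}
(0,u_2,u_3)\in\NN^3\quad\text{with } u_2<c_2,\ u_3<c_3,\text{ and } (u_2<b_2\text{ or }u_3<a_3).
\end{equation}
The same holds after a cyclic permutation of the indices. Consequently $\PF(S)=\{F_1,F_2\}$, where
\begin{equation}
\label{eq:pf}
\begin{aligned}
F_1+|\one|&=|(0,b_2,c_3)|=|(c_1,0,b_3)|=|(b_1,c_2,0)|,\\
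F_2+|\one|&=|(0,c_2,a_3)|=|(a_1,0,c_3)|=|(c_1,a_2,0)|.
\end{aligned}
\end{equation}
From \eqref{eq:pf} we obtain
\begin{equation}
\label{eq:identities}
F_1+F_2=|c-2\cdot\one|,\qquad 2F_1-F_2=|b-\one|,\qquad 2F_2-F_1=|a-\one|.
\end{equation}
A cyclic permutation of the generators preserves the roles of $a,b,F_1,F_2$. A transposition exchanges $a$ with $b$ and $F_1$ with $F_2$.

We set $\delta_s=w-F_s$ for $s=1,2$. Then
\begin{equation}
\label{eq:Nw}
N_w=S\cap\big((\delta_1+S)\cup(\delta_2+S)\big).
\end{equation}
We will also use the following observation. Let $\{i,i',i''\}=\{1,2,3\}$.
\begin{equation}
\label{eq:edge}
\text{If $x\notin S$ and $x+n_{i'},\,x+n_{i''}\in S$, then $x=F_s-kn_i$ for some $s$ and $k\in\NN$.}
\end{equation}
Indeed, $F_s-x\in S$ for some $s$, and since $F_s\notin S$, no factorization of $F_s-x$ involves $n_{i'}$ or $n_{i''}$.

Let $m\geq1$ be the largest integer such that none of $n,2n,\dots,mn$ lies in $S$. Each element of $H$ is of the form $jn+h$ with $0\leq j\leq m$ and $h\in S$. The choice of $m$ gives $mn-n_i\notin H$. Hence, by \eqref{eq:cover},
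\begin{equation}
\label{eq:top}
w+n_i-mn\in H\qquad\text{for } i=1,2,3.
\end{equation}

An {\em $i$-row of level $j$} is an element $r=w+n_i-jn$ of $S$ with $1\leq j\leq m$. The name refers to Moscariello's row-factorization matrices \cite{Mo1}, here for the pseudo-Frobenius number $w-n$. As $w-n\notin H$, an $i$-row satisfies $r-n_i\notin H$. So it lies in $\Ap(S,n_i)$ and has a unique factorization $(r_1,r_2,r_3)$. We call the row {\em short} if each of $r_1n_1$, $r_2n_2$, $r_3n_3$ divides $w$.

\begin{Lemma}
\label{lem:rows}
Let $\{i,i',i''\}=\{1,2,3\}$.
\begin{enumerate}[\rm (a)]
\item If $g=\delta_s+kn_i\in G$ with $k\geq1$, then $g$ divides some $i$-row in $S$.
\item There is at most one short $i$-row.
\item Among a short $1$-row, a short $2$-row and a short $3$-row, at least two have level $m$.
\item Let an $i'$-row $r'$ and an $i''$-row $r''$ have the same level. Then there is $s\in\{1,2\}$ such that $\delta_s\notin S$, the set $G$ does not meet $\delta_s+\NN n_i$, and in $S$ the row $r'$ divides $F_s+n_{i'}$ and the row $r''$ divides $F_s+n_{i''}$.
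\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Since $w-g\in\PF(H)$, the number $w-g+n_i=F_s-(k-1)n_i$ lies in $H\setminus S$. So it equals $jn+h$ with $1\leq j\leq m$ and $h\in S$. Then $g+h$ is an $i$-row.

For (b) and (c), let $r$ be a short $i$-row and suppose that $r-ln\in S$ for some $l\geq1$. No factorization of $r-ln$ involves $n_i$. Hence
$$
ln=t'n_{i'}+t''n_{i''}\quad\text{with integers } t'\leq r_{i'},\ t''\leq r_{i''}.
$$
If $t''\leq0$, then $t'n_{i'}\in n+H$ divides $w$, which is impossible. So $t''>0$, and likewise $t'>0$. In particular $ln\in S$, so $l>m$. This proves (b), since two distinct $i$-rows differ by $ln$ with $1\leq l<m$.

If $r$ has level less than $m$, then such an $l$ exists by \eqref{eq:top}. Suppose that a short $i'$-row $r'$ has level less than $m$ as well, and let $l'$ be the corresponding number. We may assume $l\leq l'$. Then
$$
r'-n_{i'}=(r'-l'n)+(l'-l)n+(ln-n_{i'})\in H,
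$$
a contradiction. This proves (c).

(d) Let $j$ be the common level. By \eqref{eq:edge} we have $w-jn=F_s-kn_i$ for some $s$ and $k\in\NN$. This gives the two divisibilities, and also $jn=\delta_s+kn_i$. Since $jn\notin S$, we get $\delta_s\notin S$, and every element of $S\cap(\delta_s+\NN n_i)$ lies in $n+H$. Such an element is not in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $|G|\geq4$.

Assume first that $S$ is symmetric. By Proposition~\ref{prop:sym} we may number the generators so that $w$ is linear with $\alpha=\gcd(n_2,n_3)$. Lemma~\ref{lem:linear} gives $0<u_1<\alpha$ such that $\alpha$ divides $u_1n_1$. This contradicts $\gcd(\alpha,n_1)=1$. Hence $S$ is not symmetric.

\medskip
{\em Case 1: $w\in F_s+|\one|+S$ for some $s$.} We may assume $s=1$, so that $\delta_1\in S$. By \eqref{eq:pf}, each $c_in_i$ divides $w$. Hence all rows are short.

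Let $g\in G$. If $g$ were divisible in $S$ by only one of the $n_i$, then $g=jn_i$ with $j<c_i$, and $g$ would divide $w$. So $g-n_{i'},g-n_{i''}\in S$ for two distinct indices $i',i''$. These two elements divide $w$, by the minimality of $g$. Applying \eqref{eq:edge} to $w-g$, we see that $g\in\delta_s+\NN n_i$ for some $s$ and $i$.

Each of these sets contains at most one element of $G$, and if $\delta_s\in S$ that element can only be $\delta_s$. Thus $\delta_2\notin S$, and $G$ meets $\delta_2+\NN n_i$ for all three indices $i$. By Lemma~\ref{lem:rows}(a),(c), there are rows of the same level for two different indices. Then Lemma~\ref{lem:rows}(d) applies, necessarily with $s=2$, and gives a contradiction.

\medskip
In the remaining cases we use Proposition~\ref{prop:nonsym}. It provides a factorization $p\leq c-\one$ of $w$ such that, with $k=c-\one-p\in\NN^3$,
\begin{equation}
\label{eq:six}
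\begin{aligned}
\delta_1&=|(-k_1,\,p_2+1,\,p_3+1-b_3)|, &\quad \delta_2&=|(-k_1,\,p_2+1-a_2,\,p_3+1)|,\\
\delta_1&=|(p_1+1-b_1,\,-k_2,\,p_3+1)|, & \delta_2&=|(p_1+1,\,-k_2,\,p_3+1-a_3)|,\\
\delta_1&=|(p_1+1,\,p_2+1-b_2,\,-k_3)|, & \delta_2&=|(p_1+1-a_1,\,p_2+1,\,-k_3)|.
\end{aligned}
\end{equation}
Let $g_{s,i}$ be the value of the $i$th expression for $\delta_s$ after its negative entries are replaced by zero. By the same proposition, the six elements $g_{s,i}$ generate $N_w$. So $G$ is contained in the set of these elements. We call an index $i$ {\em active} if $p+\rho_i\in\NN^3$.

\medskip
{\em Case 2: $p+\one\geq a$ and $p+\one\geq b$.} This includes the situation where all three indices are active. Here $g_{s,i}=\delta_s+k_in_i$. If some $k_i=0$, then $\delta_1,\delta_2\in S$, and they generate $N_w$ by \eqref{eq:Nw}. So $k\geq\one$. From \eqref{eq:identities} we obtain
\begin{gather*}
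\delta_1+\delta_2=|2p+2\cdot\one-c|\in S,\qquad 2\delta_1=\delta_2+|p+\one-b|,\\
F_1-\delta_1=F_2-|p+\one-b|\notin S,\qquad F_2-\delta_2=F_1-|p+\one-a|\notin S,\\
F_1-\delta_2=F_2-\delta_1=|k-\one|.
\end{gather*}
Since $k_i-1<\min\{a_i,b_i\}$, no term of a minor of the structure matrix divides the monomial with exponent $k-\one$. Hence $k-\one$ is the only factorization of $|k-\one|$.

As $w-n\notin S$, we have $n\in\delta_s+S$ for some $s$, and we may assume $s=1$. Write $n=\delta_1+|q|$ with $q\in\NN^3$. Then
$$
2n=\delta_2+|q'|,\quad\text{where } q'=2q+(p+\one-b)\in\NN^3.
$$
Therefore $3n\in S$ and $m\leq2$.

Let $g_{s,i}\in G$. By Lemma~\ref{lem:rows}(a),
$$
F_s-(k_i-1)n_i-jn\in S\qquad\text{for some } j\in\{1,2\}.
$$
Since $F_s-\delta_s\notin S$, we have $j\neq s$. For $s=1$ this says that $|k-\one|-(k_i-1)n_i-|q'|\in S$, so $q'_i=0$ by the uniqueness of the factorization. For $s=2$ we get $q_i=0$ in the same way. Thus
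$$
G\subseteq\{g_{1,i}:q'_i=0\}\cup\{g_{2,i}:q_i=0\}.
$$

If $q=0$, then all $g_{1,i}$ lie in $n+H$, and $|G|\leq3$. So $q\neq0$. Since $q'\geq q$ and $|G|\geq4$, the vectors $q$ and $q'$ vanish in the same two positions. After a cyclic permutation these are $1$ and $3$, and $G$ consists of the four distinct elements $g_{1,1},g_{1,3},g_{2,1},g_{2,3}$. But $q'_3=0$ gives $p_3+1=b_3$. Then $g_{1,1}=(p_2+1)n_2$ divides $g_{2,3}$, a contradiction.

\medskip
{\em Case 3: exactly two indices are active.} We may assume that they are $1$ and $2$. Then
$$
p_1\geq a_1,\qquad p_2\geq b_2,\qquad p_3\geq\max\{a_3,b_3\},
$$
and $c_1n_1$, $c_2n_2$ divide $w$. In particular all $3$-rows are short. Since $3$ is not active, one of $g_{1,2},g_{2,1}$ equals $g_0=(p_3+1)n_3$ and divides the other. So $N_w$ is generated by $g_0$ and
\begin{align*}
g_{1,1}&=|(0,p_2+1,p_3+1-b_3)|, & g_{1,3}&=|(p_1+1,p_2+1-b_2,0)|,\\
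g_{2,2}&=|(p_1+1,0,p_3+1-a_3)|, & g_{2,3}&=|(p_1+1-a_1,p_2+1,0)|.
\end{align*}
For these four elements we have $g_{s,i}=\delta_s+k_in_i$.

If $k_3=0$, then $\delta_1$ and $\delta_2$ generate $N_w$. If $k_1=0$, then $g_{1,3}=|(0,p_2+1,a_3)|$ is divisible by $g_{1,1}$, and $g_{2,2}=|(0,b_2,p_3+1)|$ is divisible by $g_0$, so three generators suffice. The case $k_2=0$ is symmetric to this one. Hence $k\geq\one$.

Suppose that $g_{1,3},g_{2,3}\in G$. By Lemma~\ref{lem:rows}(a),(b), they divide the same $3$-row $r$, say of level $j$. Then $r_1>p_1$ and $r_2>p_2$, so
$$
g_0=jn+(r_1-p_1)n_1+(r_2-p_2)n_2\notin G.
$$
Thus $G$ contains at most two of $g_0,g_{1,3},g_{2,3}$. It follows that $G$ contains $g_{1,1}$, $g_{2,2}$ and at least one of $g_{1,3},g_{2,3}$.

By Lemma~\ref{lem:rows}(a) there are a $1$-row $r'$ with $r'_2>p_2\geq b_2$, a $2$-row $r''$ with $r''_1>p_1\geq a_1$, and a $3$-row. By \eqref{eq:apery} we have $r'_3<a_3\leq p_3$ and $r''_3<b_3\leq p_3$. So all three rows are short, and by Lemma~\ref{lem:rows}(c) two of them have the same level. Let $s$ be given by Lemma~\ref{lem:rows}(d) for these two rows.

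The elements
$$
F_1+n_1=|(0,b_2-1,c_3-1)|,\qquad F_2+n_2=|(a_1-1,0,c_3-1)|
$$
have unique factorizations. So $r'$ does not divide the first, and $r''$ does not divide the second. Hence $s=2$ if $r'$ is one of the two rows, and $s=1$ if $r''$ is one of them. In particular the two rows are not $r'$ and $r''$. If they are $r'$ and the $3$-row, then $g_{2,2}\notin G$. If they are $r''$ and the $3$-row, then $g_{1,1}\notin G$. Both conclusions are false.

\medskip
{\em Case 4: at most one index is active.} If none is active, then $p$ is the only factorization of $w$, and the three elements $(p_i+1)n_i$ generate $N_w$. So we may assume that $1$ is the only active index. Then $p_2\geq b_2$ and $p_3\geq a_3$, and by Proposition~\ref{prop:nonsym} the element $w$ is linear with $\lambda=\rho_1$.

We apply Lemma~\ref{lem:linear}. It gives $p_1+1<c_1$. It also gives $p_2+1<c_2$ and $p_3+1<c_3$, because $c_in_i$ has more than one factorization. Moreover,
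$$
u_1n_1+u_2n_2\notin\Ap(S,n_3)\qquad\text{and}\qquad v_1n_1+v_3n_3\notin\Ap(S,n_2).
$$
By \eqref{eq:apery}, this forces $u_1\geq b_1$, $u_2\geq a_2$, $v_1\geq a_1$ and $v_3\geq b_3$. Therefore $p+\one\geq a$ and $p+\one\geq b$, which was excluded in Case 2.
\end{proof}

\begin{Corollary}
\label{cor:main}
Let $H$ be a numerical semigroup of embedding dimension $4$. If $H$ has a canonical reduction, or if $\res(H)\leq4$, then $\type(H)\leq4$. In particular, Question~\ref{que} has a positive answer.
\end{Corollary}

\begin{proof}
In the first case the multiplicity lies in $\tr(H)$. If the ideal $\tr(H)$ contains none of the four generators, then it does not contain $0$ either, and $\res(H)\geq5$. So Theorem~\ref{thm:main} applies in both cases.
\end{proof}

The bound is attained by the following semigroup, which we recall from \cite{MSt1}.

\begin{Example}
For $H=\langle16,17,19,39\rangle$ one has
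$$
\Ap(H,16)=\{0,17,19,34,36,38,39,53,56,57,58,75,76,77,78,95\}.
$$
The elements of this set which are maximal for divisibility are $53,75,77,95$. Hence $\PF(H)=\{37,59,61,79\}$. The numbers $16+79-f$ with $f\in\PF(H)$ are $58,36,34,16$, and all lie in $H$. So $H$ has a canonical reduction and type $4$.
\end{Example}

\section{The type in larger embedding dimension}
\label{sec:more}

Property \eqref{eq:cover} holds in a symmetric semigroup when $w$ is its Frobenius number, and it passes to larger semigroups. We use this to show that Corollary~\ref{cor:main} does not extend to more generators.

\begin{Proposition}
\label{prop:five}
For an integer $N\geq3$ let
$$
n=N^2(N+1),\qquad v=N(N+1)^2,\qquad x=(N+1)(N^3+1),
$$
and $H=\langle n,\,v,\,v+1,\,x-1,\,x\rangle$. Then $H$ has embedding dimension $5$, it has a canonical reduction, and $\type(H)\geq2N-1$.
\end{Proposition}

\begin{proof}
Put $y=v+1$ and $u=x-1$. The multiplicity of $H$ is $n$, and one checks that
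\begin{equation}
\label{eq:relations}
Nv=(N+1)n,\qquad Nx=(N^2-1)n+v,\qquad(N+1)y=n+v+x,
\end{equation}
and $u=x+v-y=Ny-n$.

Every integer can be written uniquely as
$$
[i,j,k;r]=ix+jv+ky+rn,\qquad0\leq i,j<N,\quad0\leq k\leq N,\quad r\in\ZZ.
$$
Indeed, there are $n$ triples $(i,j,k)$, and they give distinct classes modulo $n$: the class modulo $N+1$ determines $k$, and $(ix+jv)/(N+1)\equiv i+jN$ modulo $N^2$.

Each application of a relation \eqref{eq:relations} from left to right increases the coefficient of $n$. Hence $H_1=\langle n,v,x,y\rangle$ consists of the numbers $[i,j,k;r]$ with $r\geq0$. It follows that \eqref{eq:cover} holds in $H_1$, and therefore in $H$, for
$$
w=[N-1,N-1,N;-1].
$$

For $1\leq t\leq N+1$ we have $tu=(t-1)(x+v)+(N+1-t)y-n$. So $(N+1)u\in H_1$, and $H$ is the union of $H_1$ and the sets $tu+H_1$ with $1\leq t\leq N$. An element of $tu+H_1$ lies in $H_1$ whenever it contains a further summand $n$ or one of the relations \eqref{eq:relations} applies to it. Thus
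\begin{equation}
\label{eq:H}
H=H_1\cup\{[i,j,k;-1]:\min\{i,j\}+k\geq N\}.
\end{equation}
In particular $w\in H$ and $w-n\notin H$. For any $q\notin H$, the number $w-q$ is a nonzero element of $H$, so $q\leq w-n$. Hence $w=\Fr(H)+n$, and $H$ has a canonical reduction.

Let $1\leq k\leq N-1$ and $f=[N-1-k,N-1,k;-1]$. By \eqref{eq:H}, we have $f\notin H$, while $f+n$, $f+x$ and $f+y$ lie in $H$. The relations \eqref{eq:relations} show that $f+v$ and $f+u=f+v+x-y$ lie in $H_1$. So $f\in\PF(H)$. The same argument, with $x$ and $v$ exchanged, applies to $[N-1,N-1-k,k;-1]$. Together with $\Fr(H)$, this gives $2N-1$ pseudo-Frobenius numbers.

Finally, $\type(H)\geq5$. By Corollary~\ref{cor:main} and \cite{He}, the semigroup $H$ cannot be generated by fewer than five elements.
\end{proof}

\begin{Theorem}
\label{thm:unbounded}
The type of the numerical semigroups of embedding dimension $e$ with a canonical reduction is bounded if and only if $e\leq4$.
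\end{Theorem}

\begin{proof}
For $e\leq4$ we use \cite{He} and Corollary~\ref{cor:main}, and for $e=5$ we use Proposition~\ref{prop:five}. To pass from $e$ to $e+1$ we apply a standard gluing.

Let $H$ have multiplicity $n$ and a canonical reduction. Choose an odd $d\in H$ larger than twice every minimal generator, and put
$$
H'=\{2h:h\in H\}\cup\{d+2h:h\in H\}.
$$
This semigroup is minimally generated by $d$ and the doubles of the generators of $H$. Its multiplicity is $2n$. For $q\in\ZZ$, each of $2q$ and $d+2q$ lies in $H'$ if and only if $q\in H$. Hence $\PF(H')=\{d+2f:f\in\PF(H)\}$. So $\type(H')=\type(H)$, and
$$
2n+\Fr(H')-(d+2f)=2(n+\Fr(H)-f)\in H'\quad\text{for all } f\in\PF(H).
$$
Thus $H'$ has a canonical reduction.
\end{proof}

\begin{Remark}
By \cite{Mo2} and \cite{MSt2}, the type of $5$-generated nearly Gorenstein semigroups is bounded. Proposition~\ref{prop:five} shows that for five generators it is not enough to have the multiplicity in the trace. Our results do not decide whether the best bound in the nearly Gorenstein case is $5$, as asked in \cite[Question 4.2]{MSt1}.
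\end{Remark}

\appendix
\section{Non-divisors in $3$-generated semigroups}

Here $S=\langle n_1,n_2,n_3\rangle$ is any numerical semigroup of embedding dimension $3$, and $w$ is any element of $S$. The notation is that of Section~\ref{sec:four}.

\begin{Proposition}
\label{prop:nonsym}
Assume that $S$ is not symmetric and that $w\notin F_s+|\one|+S$ for $s=1,2$. Then $w$ has exactly one factorization $p\leq c-\one$, and all its factorizations are of the form $p+j\rho_i$ with $j\in\NN$. The identities \eqref{eq:six} hold, and the six elements $g_{s,i}$ generate $N_w$.
\end{Proposition}

\begin{proof}
Let $u$ be a factorization of $w$ with, say, $u_1\geq c_1$. By \eqref{eq:pf} and the hypothesis, $u_2<a_2$ and $u_3<b_3$. So the factorization $u-\rho_1$ has second entry less than $c_2$ and third entry less than $c_3$. Repeating this step, we reach a factorization $p=u-j\rho_1\leq c-\one$. The difference of two distinct such factorizations would write some $ln_i$ with $0<l<c_i$ in terms of the other two generators. Hence $p$ is unique.

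The identities \eqref{eq:six} follow from \eqref{eq:pf}, and $g_{s,i}\in N_w$ by \eqref{eq:Nw}.

Let $h\in N_w$. The element $F_1+|\one|=|(b_1,c_2,0)|$ is divisible by $g_{2,3}$, and $F_2+|\one|=|(c_1,a_2,0)|$ is divisible by $g_{1,3}$. So we may assume that $h$ is divisible by neither of these two elements. By the first part, $h$ then has a factorization $u\leq c-\one$. As $u\not\leq p$, we may assume $u_1>p_1$ after a cyclic permutation.

If $h$ is divisible by neither $g_{1,3}$ nor $g_{2,2}$, then $u_2\leq p_2-b_2$ and $u_3\leq p_3-a_3$. This gives $u\leq p+\rho_1$. Then $h$ divides $w$, a contradiction.
\end{proof}

\begin{Proposition}
\label{prop:sym}
Assume that $S$ is symmetric and that $N_w$ has at least four minimal generators. Then, after renumbering the $n_i$, the element $w$ is linear with $\alpha=\gcd(n_2,n_3)$.
\end{Proposition}

\begin{proof}
By \cite{He} we may assume that $\alpha=\gcd(n_2,n_3)>1$ and that $\alpha n_1$ lies in $T=\langle n_2,n_3\rangle$. Every integer is uniquely of the form $in_1+t$ with $0\leq i<\alpha$ and $t\in\alpha\ZZ$, and it lies in $S$ if and only if $t\in T$. Write $w=p_1n_1+w'$ in this way.

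For $t\in\alpha\ZZ$ let $N'(t)=\{h\in T:t-h\notin T\}$. Let $0\leq i<\alpha$ and $h\in T$. If $i\leq p_1$, then $in_1+h\in N_w$ exactly when $h\in N'(w')$. If $i>p_1$, this happens exactly when $h\in N'(w'-\alpha n_1)$. So $N_w$ is generated by
$$
N'(w')\qquad\text{and}\qquad(p_1+1)n_1+N'(w'-\alpha n_1),
$$
where the second set is omitted if $p_1+1=\alpha$.

The ideal $N'(t)$ of $T$ is principal unless $t$ has exactly one factorization in $T$. This is clear if $t\notin T$. If $t$ has two factorizations, put $F=\lcm(n_2,n_3)-n_2-n_3$. Then $t-F\in T$, and $N'(t)=t-F+T$ because $T/\alpha$ is symmetric. If $t=t_2n_2+t_3n_3$ is the only factorization, then $N'(t)$ is generated by $(t_2+1)n_2$ and $(t_3+1)n_3$.

Since $N_w$ needs four generators, both $w'=p_2n_2+p_3n_3$ and $w'-\alpha n_1$ have exactly one factorization in $T$. Write $\alpha n_1=\beta n_2+\gamma n_3$ with $\beta,\gamma\in\NN$. Then $\beta\leq p_2$ and $\gamma\leq p_3$. If $\gamma=0$, the generator $(p_1+1)n_1+(p_3+1)n_3$ is redundant. So $\gamma>0$, and similarly $\beta>0$.

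Any factorization $u$ of $w$ has $u_1=p_1+j\alpha$ with $j\in\NN$. Then $(u_2+j\beta,u_3+j\gamma)$ is a factorization of $w'$, so it equals $(p_2,p_3)$. Hence $u=p+j(\alpha,-\beta,-\gamma)$, as required.
\end{proof}

\end{document}
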